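# A short proof of the transverse stability of Benney–Luke line solitary waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizumachi and Shimabukuro proved that spectrally stable line solitary waves of the two-dimensional Benney–Luke equation are nonlinearly stable, and they determined the large-time behaviour of the phase shift. We give a much shorter proof from the same linear input. One local energy identity both bounds the remainder and puts the modulation equations in conservation form, so no nonlinear coefficient of these equations has to be computed. The limit of the phase then follows from Fatou's lemma. The proof also expresses this limit in terms of the radiated energy.

## 1. Introduction

### 1.1. The theorem

Let $0<a<b$, $A=1-a\Delta$ and $B=1-b\Delta$. The Benney–Luke equation on $\mathbb R^2$,
$$B\phi_{tt}-A\Delta\phi+\phi_t\Delta\phi+\partial_t|\nabla\phi|^2=0,$$
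has the line solitary waves $\varphi_c(x-ct)$, $c>1$, where
$$\varphi_c(x)=\beta(c)\Big(\tanh\frac{\alpha_cx}2-1\Big),\qquad \alpha_c^2=\frac{c^2-1}{bc^2-a},\qquad \beta(c)=\frac{2(c^2-1)}{c\alpha_c}.$$
Put $q_c=\varphi_c'$ and $\Phi_c=(\varphi_c,-cq_c)$. The profile equation is
$$(bc^2-a)q_c''-(c^2-1)q_c+\tfrac32cq_c^2=0.\tag{1.1}$$

Fix $c_0>1$. **From now on $x$ is the coordinate moving with speed $c_0$.** The original time derivative becomes $\partial_0=\partial_t-c_0\partial_x$, and the unknown is $\Phi=(\phi,\partial_0\phi)$.

For a pair $f=(f_1,f_2)$ write $Df=(\nabla f_1,f_2)$, and let $Q=D\Phi_{c_0}$. For a field $U=(p,\psi)$ with values in $\mathbb R^2\times\mathbb R$, set
$$\mathcal E(U)=\tfrac12\big(|p|^2+a(\operatorname{div}p)^2+\psi^2+b|\nabla\psi|^2\big),\qquad n(U,U)=\psi\operatorname{div}p+2p\cdot\nabla\psi,$$
with $n$ symmetric and bilinear. Put $N=(0,-B^{-1}n)$. The equation reads
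$$\Phi_t=F(\Phi):=\mathcal L_0\Phi+N(D\Phi,D\Phi),\qquad \mathcal L_0f=c_0\partial_xf+(f_2,B^{-1}A\Delta f_1).\tag{1.2}$$
The norm of the energy space is $\|f\|_{\mathbf E}=\|Df\|_{H^1}$. The spectral hypothesis (S) and the positive constants $\lambda_1,\beta_1$ are defined in §2.1. We write $\langle t\rangle=1+t$.

**Theorem.** *Assume (S). There are $\epsilon_0,C>0$ with the following property. Let $\Phi$ solve (1.2) with*
$$\Phi(0)=\Phi_{c_0}+\Phi^{\rm in},\qquad \epsilon:=\|(1+x^2+y^2)D\Phi^{\rm in}\|_{H^1}<\epsilon_0.$$
*Then there are $C^1$ functions $\gamma(t,y)$ and $c(t,y)$ such that, with*
$$S=q_c(x-\gamma)\,(1,-\gamma_y,-c),\tag{1.3}$$
*the following hold for all $t\ge0$.*

1. $\|\Phi(t)-\Phi_{c_0}(x-\gamma)\|_{\mathbf E}+\|D\Phi(t)-S\|_{H^1}\le C\epsilon$.
2. $\|\partial_y^j(c-c_0)\|_{H^k}+\|\partial_y^{j+1}\gamma\|_{H^k}\le C\epsilon\langle t\rangle^{-(2j+1)/4}$ *for $j=0,1$ and $k\ge0$.*
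3. $\|\gamma(t)\|_{L^\infty}\le C\epsilon$.
4. *For every $R>0$,*
$$\|\Phi(t,x+\gamma,y)-\Phi_{c_0}(x)\|_{\mathbf E(x>-R)}\le C_R\epsilon\langle t\rangle^{-1/4},$$
$$\|\Phi(t)-\Phi_c(x-\gamma)\|_{\mathbf E(x>-R)}\le C_R\epsilon\langle t\rangle^{-3/4}.$$
5. *There is $\gamma_\infty\in\mathbb R$ such that for every $\delta>0$, as $t\to\infty$,*
$$\sup_{|y|\le(\lambda_1-\delta)t}|\gamma(t,y)-\gamma_\infty|\to0,\qquad \sup_{|y|\ge(\lambda_1+\delta)t}|\gamma(t,y)|\to0.$$

*Moreover,*
$$2\lambda_1\beta_1\gamma_\infty=\iint\big[\mathcal E(D\Phi(0))-\mathcal E(Q)\big]-\lim_{t\to\infty}\iint\mathcal E(D\Phi(t)-S).\tag{1.4}$$

**Comparison with the statement in [1].** This contains the main theorem of [1] (Theorem 2.2 of the arXiv version). One point needs comment. The orbital estimate is printed there as $\|\Phi-\Phi_c(x-\gamma)\|_{\mathbf E}\le C\epsilon$. Since $\partial_y[\varphi_c(x-\gamma)]\to-2\beta'(c)c_y$ as $x\to-\infty$, this norm is finite only if $c_y\equiv0$. By our theorem, the printed statement holds literally for the pair $(c_0,\gamma)$.

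What the proof in [1] bounds is $\Phi-\Phi_c(x-\gamma)+\Psi_c$. Here $\Psi_c$ is $(2\beta(c_0)-2\beta(c),0)$ times a smooth cutoff to the region $x-\gamma<-\frac{c_0-1}2t-\text{const}$. That bound holds for our pair $(c,\gamma)$ too, by item 1 and
$$\|\Phi_c(x-\gamma)-\Phi_{c_0}(x-\gamma)-\Psi_c\|_{\mathbf E}\lesssim\|c-c_0\|_{H^1}+\langle t\rangle^{1/2}\|c_y\|_{H^1}\lesssim\epsilon.$$
The factor $\langle t\rangle^{1/2}$ arises because the non-decaying term proportional to $c_y$ is now confined to an $x$-interval of length $O(\langle t\rangle)$.

### 1.2. Previous work and what is new

Items 1–5, apart from the rates in item 4 and the formulation with $S$, are due to Mizumachi and Shimabukuro [1]. Their proof adapts Mizumachi's work on KP-II [3] and uses their earlier linear theory [2]. It is the only proof I know of. The one-dimensional problem was treated in [4] by the method of Pego and Weinstein [5]. Rousset and Sun [6] have since treated the Euler–Poisson system with two transverse variables, where the phase decays.

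The main difficulty is as follows. The vector $v=(\gamma_y,c-c_0)$ decays like a one-dimensional heat kernel. A source term $vv_y$ therefore has $L^1$ norm of order $t^{-1}$, and one must show that all such terms combine into derivatives. The proof below differs from [1] in four ways.

* **The conservation form comes from an exact identity.** We subtract the local energy identity of the remainder from that of the solution. This replaces the explicit computation of the modulation equations, two changes of unknown, and the separate renormalized energy identity of [1].
* **There is no corrector.** The energy identity holds for fields that are not gradients, so we can use the localized ansatz (1.3). The moving corrector $\Psi_c$ disappears, and with it the non-autonomous linear theory.
* **The orthogonality condition is linear and fixed.** One Taylor expansion (Lemma 5) replaces the appendices of remainder estimates in [1].
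* **The phase limit follows from Fatou's lemma.** In [1] it is deduced from convergence to self-similar solutions of Burgers' equation. We neither need nor prove that convergence.

Formula (1.4) appears to be new. We use no lemma of [1]. Apart from textbook facts, we quote only the linear results (L1) and (L2) below from [2], which [1] also takes as input.

Several ideas are borrowed. Splitting off a small free solution and controlling it by a virial estimate is Mizumachi's device [7, 4]. A fixed projection is used as in Kapitula [8]. Using shifted and unshifted perturbations together is familiar from the stability theory of periodic waves [9]. The analogue of (1.3) appears in [6], where it is then corrected to a gradient. Deriving modulation equations from integrated conservation laws goes back to Whitham [10].

## 2. Preliminaries

Let $H^s_\sigma=\{f:e^{\sigma x}f\in H^s\}$ and $\langle f,g\rangle=\int f\cdot\bar g\,dx$. A hat denotes the Fourier transform in $y$, and $\|\cdot\|_p$ is the $L^p$ norm. We abbreviate $q=q_{c_0}$. Implicit constants never depend on the solution or on time.

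### 2.1. The linear input

Let $\alpha\in(0,\alpha_{c_0})$ and $X_0=H^1_\alpha(\mathbb R^2)\times L^2_\alpha(\mathbb R^2)$. The linearized operator is
$$\mathcal L=\mathcal L_0+V,\qquad Vf=2N(Q,Df).$$
Let $\mathcal L(\eta)$ be $\mathcal L$ with $\partial_y^2$ replaced by $-\eta^2$.

**(L1)** [2, Theorem 2.1]. *For small $\eta_0>0$ there are smooth maps on $[-\eta_0,\eta_0]$,*
$$\lambda(\eta)\in\mathbb C,\qquad \zeta(\eta)\in H^3_\alpha(\mathbb R)\times H^2_\alpha(\mathbb R),\qquad \zeta^*(\eta)\in H^3_{-\alpha}(\mathbb R)\times H^2_{-\alpha}(\mathbb R),$$
*on which $\eta\mapsto-\eta$ acts by complex conjugation, such that*
$$\mathcal L(\eta)\zeta(\pm\eta)=\lambda(\pm\eta)\zeta(\pm\eta),\qquad \mathcal L(\eta)^*\zeta^*(\pm\eta)=\lambda(\mp\eta)\zeta^*(\pm\eta),$$
$$\lambda(\eta)=i\lambda_1\eta-\lambda_2\eta^2+O(\eta^3),\quad\lambda_1,\lambda_2>0,\qquad \zeta^*(0)=\big(q'-aq''',\,c_0(q-bq'')\big).$$

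The kernel of the spectral projection onto these modes is
$$\mathbf Z=\{f\in X_0:\langle\hat f(\cdot,\eta),\zeta^*(\pm\eta)\rangle=0\text{ for a.e. }|\eta|\le\eta_0\}.$$
The hypothesis of the theorem, as in [1], is that for some such $\alpha$ and small $\eta_0$:

**(S)** *The spectrum of $\mathcal L|_{\mathbf Z}$ lies in $\{\operatorname{Re}\lambda\le-\nu_0\}$ for some $\nu_0>0$.*

It holds when $c_0$ is close to $1$ [2, Theorem 2.4].

**(L2)** [2, Corollary 2.2]. *Under (S) there is $\nu>0$ with $\|e^{t\mathcal L}f\|_{X_0}\lesssim e^{-\nu t}\|f\|_{X_0}$ for $f\in\mathbf Z$ and $t\ge0$.*

Since $\eta_0$ is small, $\operatorname{Re}\lambda(\eta)<0$ for $0<|\eta|\le\eta_0$. Decreasing $\eta_0$ thus adds only exponentially decaying modes to $\mathbf Z$, and (L2) persists. So we may assume $\eta_0\le\frac12$ and $\operatorname{Re}\lambda(\eta)\le-\lambda_2\eta^2/2$.

Let $P$ be the Fourier projection onto $|\eta|\le\eta_0$, and let $Y=PL^2(\mathbb R;\mathbb R)$. For $f\in Y$ we use Bernstein's inequalities without comment:
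$$\sum_{j\ge0}\|\partial_y^jf\|_2\le2\|f\|_2,\qquad \|\partial_y^jf\|_\infty\lesssim\|f\|_\infty\lesssim\|f\|_2.$$

Call $T$ a *test operator* if
$$\widehat{Tf}(\eta)=\mathbf 1_{|\eta|\le\eta_0}\langle\hat f(\cdot,\eta),\vartheta(\eta)\rangle,$$
where $\vartheta(\eta)=\overline{\vartheta(-\eta)}$ is smooth in $\eta$ with components in $H^2_{-\alpha}(\mathbb R)$. Test operators are bounded from $H^{-2}_\alpha(\mathbb R^2)$ to $Y$.

Put
$$\beta_1=\frac d{dc}\int\mathcal E(D\Phi_c)\,dx\,\Big|_{c=c_0}=-\langle\partial_c\Phi_{c_0},\zeta^*(0)\rangle.$$
This is positive. Indeed, $2\mathcal E(D\Phi_c)=(1+c^2)q_c^2+(a+bc^2)q_c'^2$, and both $\int q_c^2\propto(c-1/c)^2/\alpha_c$ and $\int q_c'^2\propto(c-1/c)^2\alpha_c$ increase with $c$.

Let $\Pi_\pm$ be the test operators with $\vartheta=-\beta_1^{-1}\zeta^*(\pm\eta)$. Then $\Pi_\pm\mathcal L=\Lambda_\pm\Pi_\pm$, where $\Lambda_\pm$ has symbol $\lambda(\pm\eta)$. The operator
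$$\Pi_0=(2\lambda_1\partial_y)^{-1}(\Pi_+-\Pi_-)$$
is also a test operator, and $\Pi=(\Pi_0,\Pi_+)$ has kernel $\mathbf Z$ in $X_0$.

For $\Gamma=(\gamma,\tilde c)\in Y^2$ set
$$v=(\gamma_y,\tilde c),\qquad Z\Gamma=-\gamma\Phi_{c_0}'+\tilde c\,\partial_c\Phi_{c_0}.$$
Differentiating the travelling wave equation in $c$ gives $\Phi_{c_0}'=-\mathcal L(\eta)\partial_c\Phi_{c_0}+O(\eta^2)$. Hence $\langle\Phi_{c_0}',\zeta^*(\pm\eta)\rangle=\pm i\lambda_1\beta_1\eta+O(\eta^2)$, and
$$\Pi_\pm Z\Gamma=\tilde c\pm\lambda_1\gamma_y+\partial_yO(v),\qquad \Pi_0Z\Gamma=\gamma+O(v).\tag{2.1}$$
Here $O(v)$ stands for a bounded Fourier multiplier applied to $v$. The symbol of $\Pi Z$ is bounded and has determinant $1+O(\eta)$. We fix $\eta_0$ so small that $\Pi Z$ is invertible on $Y^2$.

### 2.2. Weights

A *weight* is a positive, locally Lipschitz function $\varpi$ with $|\nabla\varpi|\le\alpha\varpi$. Write $\|U\|_\varpi=\|\varpi U\|_{H^1}$. We mainly use
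$$\omega=\max(e^{\alpha x},e^{\alpha x/2}),\qquad \rho=\min(1,e^{\alpha x/2}).$$
They satisfy $\omega\rho=e^{\alpha x}$, $\omega/\rho=e^{\alpha x_+}$ and $\rho^2\ge e^{-\alpha|x|}$.

The operator $B^{-1}$ is convolution with a Bessel kernel $G\ge0$ of integral $1$. Since $\alpha<\alpha_{c_0}<b^{-1/2}$, we have $e^{\alpha|(x,y)|}(G+|\nabla G|)\in L^1\cap L^{4/3}$. The inequalities of Young and Hölder and the embedding $H^1\subset L^4$ give, uniformly in the weights,
$$\begin{gathered}\|B^{-1}f\|_\varpi\lesssim\min\big(\|\varpi f\|_2,\|\varpi f\|_{4/3}\big),\\ \|\varpi_1\varpi_2\,n(U,U')\|_{4/3}\lesssim\|U\|_{\varpi_1}\|U'\|_{\varpi_2},\\ \|\varpi_1\varpi_2\,n(U,U')\|_2\lesssim\|\varpi_1U\|_{W^{1,\infty}}\|U'\|_{\varpi_2}.\end{gathered}\tag{2.2}$$
Applying $\|\nabla p\|_2^2=\|\operatorname{div}p\|_2^2+\|\operatorname{curl}p\|_2^2$ to $\varpi p$ gives
$$\|U\|_\varpi^2\lesssim\iint\varpi^2\big(\mathcal E(U)+|\operatorname{curl}p|^2\big).\tag{2.3}$$

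Let $X$ be the intersection of the spaces $H^2_\sigma\times H^1_\sigma$ for $\sigma=\alpha/2$ and $\sigma=\alpha$. Since $\partial_x$ is invertible on $L^2_\sigma$, we have $\|f\|_X\simeq\|Df\|_\omega$ on $X$.

**Lemma 1.** *There is $\nu>0$ such that $\|e^{t\mathcal L}f\|_X\lesssim e^{-\nu t}\|f\|_X$ for $f\in X\cap\mathbf Z$.*

*Proof.* We first show that $e^{t\mathcal L_0}$ decays exponentially on $H^2_\sigma\times H^1_\sigma$ for $0<\sigma<\alpha_{c_0}$. After conjugation by $e^{\sigma x}$, its symbol is
$$e^{c_0t(i\xi-\sigma)}\begin{pmatrix}\cos t\Omega&\Omega^{-1}\sin t\Omega\\-\Omega\sin t\Omega&\cos t\Omega\end{pmatrix},\qquad \Omega^2=k\,\frac{1+ak}{1+bk},\quad k=(\xi+i\sigma)^2+\eta^2.$$
Since $1+|\Omega|\simeq1+|\xi|+|\eta|$, it suffices to show that $\sup|\operatorname{Im}\Omega|<c_0\sigma$.

We may assume $\operatorname{Im}k\ge0$. Then $0\le\arg(1+ak)\le\arg(1+bk)\le\arg k$, so $0\le\arg\Omega^2\le\arg k$. Use the formula $(\operatorname{Im}\sqrt z)^2=|z|\sin^2(\frac12\arg z)=\frac12(|z|-\operatorname{Re}z)$ and the bound $\operatorname{Re}k\ge-\sigma^2$. They give
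$$(\operatorname{Im}\Omega)^2\le\frac{|k|-\operatorname{Re}k}2\,\Big|\frac ab+\frac{1-a/b}{1+bk}\Big|\le\sigma^2\,\frac{1-a\sigma^2}{1-b\sigma^2}<c_0^2\sigma^2.$$

Next, $Q$ decays exponentially, so $f\mapsto n(Q,Df)$ is bounded from $X_0$ to $H^{-1}_\sigma$ for $\sigma=\alpha/2,\alpha$. Thus $V:X_0\to X$ is bounded. Now apply (L2) in
$$e^{t\mathcal L}f=e^{t\mathcal L_0}f+\int_0^te^{(t-s)\mathcal L_0}Ve^{s\mathcal L}f\,ds.\qquad\square$$

### 2.3. The energy identity and the free solution

Let $U=(p,\psi)$ be any time-dependent field. **We do not assume that $p$ is a gradient.** With $d=\operatorname{div}p$, define the residual and the flux by
$$\mathcal R(U)=(\mathcal R_p,\mathcal R_\psi)=\big(\partial_0p-\nabla\psi,\ B\partial_0\psi-Ad+n(U,U)\big),$$
$$\mathcal F(U)=\psi p+ad\nabla\psi+\psi\nabla(b\partial_0\psi-ad)-\psi^2p.$$
Solutions of (1.2) satisfy $\mathcal R(D\Phi)=0$. Since $\psi\,n(U,U)=\operatorname{div}(\psi^2p)$, the product rule gives
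$$\partial_0\mathcal E(U)-\operatorname{div}\mathcal F(U)=[U,\mathcal R(U)],\qquad [U,\mathcal R]:=p\cdot\mathcal R_p+ad\operatorname{div}\mathcal R_p+\psi\mathcal R_\psi.\tag{2.4}$$
By mollification in space, (2.4) holds in distributions whenever, locally in space, $U\in C_tH^1\cap C^1_tL^2$ and $\mathcal R(U)\in C_t(H^1\times L^2)$. For $f\in L^2$, the product $\psi\nabla f$ means $\nabla(\psi f)-f\nabla\psi$.

The group $e^{t\mathcal L_0}$ preserves the energy. So by (2.2), equation (1.2) is locally well posed in $\mathbf E$ and in $\Phi_{c_0}+\mathbf E$. In the first case (2.4) shows that the energy is conserved. In the second case $\mathcal R(D\Phi-Q)=-(0,2n(Q,D\Phi-Q))$, so the energy of $D\Phi-Q$ grows at most exponentially. In both cases solutions are global.

Let $\Phi^\circ$ solve (1.2) with $\Phi^\circ(0)=\Phi^{\rm in}$, and put $U^\circ=D\Phi^\circ$.

**Lemma 2.** *For small $\epsilon$,*
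$$\|U^\circ\|_{H^1}\lesssim\epsilon,\qquad \|U^\circ\|_\rho+\|\rho\,\partial_tU^\circ\|_2\lesssim\epsilon\langle t\rangle^{-2}.$$

*Proof.* The first bound is conservation of energy. For $U^\circ=(p,\psi)$, the field $p$ is a gradient and $b\partial_0\psi-ad=B^{-1}((b-a)d-bn)$. Hence
$$\mathcal F(U^\circ)=\psi B^{-1}Ap+ad\nabla\psi-b\psi\nabla B^{-1}n(U^\circ,U^\circ)-\psi^2p.$$
Suppose $|\nabla\varpi|\le\sigma\varpi$ with $\sigma\le\alpha$. The norm of $B^{-1}A=\frac ab+(1-\frac ab)B^{-1}$ on $L^2(\varpi^2dxdy)$ is at most $\kappa_\sigma=\iint e^{\sigma|(x,y)|}G$, and $\kappa_\sigma\to1$ as $\sigma\to0$. Using $a<b$ for the second term of $\mathcal F$, and (2.2)–(2.3) for the cubic terms, we get
$$\iint\varpi^2|\mathcal F(U^\circ)|\le(\kappa_\sigma+C\epsilon)\iint\varpi^2\mathcal E(U^\circ).$$

Let $\delta=(c_0-1)/2$. Fix $\sigma<\alpha/2$ so that $\kappa_\sigma+C\epsilon\le c_0-\delta$ for small $\epsilon$. Take $\varpi(s)=e^{\sigma s}$ for $s\le0$ and $\varpi(s)=(1+\sigma s/2)^{3/2}$ for $s\ge0$. With $h(s)=\int_{-\infty}^s\varpi^2$, identity (2.4) gives
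$$\frac d{dt}\iint h(x+\delta t)\,\mathcal E=-\iint\varpi^2(x+\delta t)\big((c_0-\delta)\mathcal E+\mathcal F_1\big)\le0.$$
To justify the resulting monotonicity, first replace $\varpi$ by $\min(\varpi,e^{\sigma(j-s)})$ and then let $j\to\infty$.

We have $h(s)\simeq(1+s)^4$ for $s\ge0$ and $h(s)\simeq e^{2\sigma s}$ for $s\le0$. So $\iint h(x+\delta t)\mathcal E\lesssim\epsilon^2$. Considering $x\ge-\delta t/2$ and $x\le-\delta t/2$ separately shows that $\rho(x)^2\lesssim\langle t\rangle^{-4}h(x+\delta t)$. With (2.3) this bounds $\|U^\circ\|_\rho$. Finally, the equation and (2.2) give $\|\rho\,\partial_tU^\circ\|_2\lesssim\|U^\circ\|_\rho$. $\square$

## 3. The decomposition

From now on $U=D\Phi$, where $\Phi$ is the solution in the theorem. The difference $f=\Phi-\Phi_{c_0}-\Phi^\circ$ solves
$$f_t=\mathcal L_0f+N(Q+U^\circ+U,Df)+2N(Q,U^\circ),\qquad f(0)=0.$$
Regard this as a linear equation for $f$. By (2.2), its Picard iteration converges in both $\mathbf E$ and $X$. Hence $f\in C([0,\infty);X)\cap C^1([0,\infty);X_0)$.

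Fix $\alpha'\in(\alpha,\alpha_{c_0})$. For $c$ near $c_0$, the function $q_c$ and all its derivatives in $(c,x)$ are $O(e^{-\alpha'|x|})$. Those of $\varphi_c$ are $O(e^{-\alpha'x_+})$.

For $\Gamma=(\gamma,\tilde c)\in Y^2$ put $c=c_0+\tilde c$ and $\Phi_\Gamma=\Phi_{c(y)}(x-\gamma(y))$. For small $\delta_0$, the map $\Gamma\mapsto\Phi_\Gamma-\Phi_{c_0}\in X$ is smooth on the open set $\{\|\Gamma\|_\infty<\delta_0\}$. Its derivative $Z_\Gamma$ satisfies $\|Z_\Gamma-Z\|_{Y^2\to X}\lesssim\|\Gamma\|_\infty$. So $\Pi Z_\Gamma$ is uniformly invertible there if $\delta_0$ is small enough.

Define $\Gamma\in C^1([0,t_{\max});Y^2)$ as the maximal solution of the ordinary differential equation
$$\Gamma_t=(\Pi Z_\Gamma)^{-1}\Pi f_t,\qquad\Gamma(0)=0.$$
Its right side is bounded on bounded time intervals. Thus $t_{\max}=\infty$ provided $\|\Gamma\|_\infty$ stays below $\delta_0/2$.

With $S$ given by (1.3), we use two remainders:
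$$w=\Phi-\Phi_\Gamma-\Phi^\circ,\qquad u=U-S.$$
By construction $\Pi w=0$ and $w(0)=0$. Since $S-Q$ is localized in $x$, we have $u\in C_tH^1\cap C^1_tL^2$. The two remainders are related by
$$u^\flat:=u-U^\circ=Dw+\big(0,\ c_y\,\partial_c\varphi_c(x-\gamma),\ 0\big).\tag{3.1}$$
We also put $\chi=(\gamma_t-\tilde c,\ c_t)$.

For $t_*<t_{\max}$ define
$$M=\epsilon+\sup_{t\le t_*}\Big\{\|\gamma\|_\infty+\langle t\rangle^{1/4}\|v\|_2+\langle t\rangle^{3/4}\big(\|v_y\|_2+\|w\|_X\big)+\|u\|_{H^1}\Big\},$$
$$M_*=\epsilon+M^2,\qquad M_1=M_*+\sup_{t\le t_*}\langle t\rangle^{3/4}\|v_y\|_2.$$
We assume $M\le1$, work on $[0,t_*]$, and aim to prove $M\lesssim M_*$. Note that $M_1\lesssim M$. From $\|v\|_\infty^2\lesssim\|v\|_2\|v_y\|_2$ we get
$$\|v\|_\infty\lesssim M\langle t\rangle^{-1/2},\qquad \|v_iv_j\|_2\lesssim M^2\langle t\rangle^{-3/4},\qquad \|\partial_y(v_iv_j)\|_2\lesssim M^2\langle t\rangle^{-5/4}.\tag{3.2}$$

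**Lemma 3.** $\ \|\chi\|_2+\|w\|_X+\|w_t\|_{X_0}+\|u^\flat\|_\omega+\|u\|_\rho\lesssim M_1\langle t\rangle^{-3/4}.$

*Proof.* We have $w_t=\mathcal Lw+r-Z_\Gamma\chi$, where
$$r=\big[F(\Phi_\Gamma)+\tilde c\,\partial_x\Phi_\Gamma\big]+2N(D\Phi_\Gamma,U^\circ)+N\big((D\Phi_\Gamma+S-2Q)+(u+U^\circ),\,Dw\big).$$
By (2.2) and Lemma 2, the last two terms have $X$-norms $O(\epsilon\langle t\rangle^{-2})$ and $O(M\|w\|_X)$.

The bracket has first component zero. Its second component is $B^{-1}$ applied to
$$-B(c^2q_c')+A\Delta\varphi_c-n(D\Phi_\Gamma,D\Phi_\Gamma),$$
with the profiles evaluated at $x-\gamma$. The terms without $y$-derivatives cancel by (1.1). Every other term carries at least two $y$-derivatives, so it contains $\gamma_y^2$ or a derivative of $v$. Its coefficient is $O(e^{-\alpha'x_+})$. Therefore $\|r\|_X\lesssim M_1\langle t\rangle^{-3/4}$.

Since $\Pi w_t=\Pi\mathcal Lw=0$, we have $\Pi(r-Z_\Gamma\chi)=0$. Hence $\|\chi\|_2\lesssim\|r\|_X$, and Lemma 1 gives
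$$\|w(t)\|_X\lesssim\int_0^te^{-\nu(t-s)}\|r(s)\|_X\,ds\lesssim M_1\langle t\rangle^{-3/4}.$$
The other bounds follow from the equation for $w$, (3.1) and Lemma 2. $\square$

## 4. The energy balance

Define the excess energy of the wave per unit length, and its flux along the crest, by
$$m=\int\big[\mathcal E(U)-\mathcal E(u)-\mathcal E(Q)\big]dx,\qquad J=\int\big[\mathcal F_2(U)-\mathcal F_2(u)\big]dx.$$
Since $U=S+u$, every term in these integrands has a factor that decays exponentially in $x$.

**Lemma 4.** *We have $\|u\|_{H^1}\lesssim M_1$. Moreover, there is $g(t,y)$ with $\|g(t)\|_1\lesssim M^2\langle t\rangle^{-3/2}$ such that*
$$m_t-J_y=\beta_1g,\qquad \frac d{dt}\iint\mathcal E(u)=-\beta_1\int g\,dy.\tag{4.1}$$

*Proof.* From $\mathcal R(S+u)=0$ we get
$$\mathcal R(u)=-\mathcal R(S)-(0,2n(S,u)).$$
Put $g=-\beta_1^{-1}\int[u,\mathcal R(u)]\,dx$. Subtracting (2.4) for $u$ from (2.4) for $U$, and integrating in $x$, gives the first identity. Integrating (2.4) for $u$ over $\mathbb R^2$ gives the second.

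To estimate $\mathcal R(S)$, first ignore all terms that contain some $\partial_y^j\chi$ or $\partial_y^{j+1}v$, $j\ge0$. This amounts to treating $c$ and $\gamma_y$ as constants, with $\partial_0=-c\partial_x$ and $\partial_y=-\gamma_y\partial_x$. Then $\mathcal R_p(S)$ vanishes, and $\mathcal R_\psi(S)$ is a polynomial in $\gamma_y^2$ whose constant term vanishes by (1.1). All coefficients, including those of the ignored terms, are $O(e^{-\alpha'|x|})$. So Lemma 3 and (3.2) give $\|\mathcal R(S)\|_{1/\rho}\lesssim M_1\langle t\rangle^{-3/4}$.

Since $|S|+|\nabla S|\lesssim\rho^2$, it follows that
$$\|g\|_1\lesssim\|u\|_\rho\|\mathcal R(S)\|_{1/\rho}+\|u\|_\rho^2\lesssim M_1^2\langle t\rangle^{-3/2}.$$
As $u(0)=D\Phi^{\rm in}$, (4.1) now gives $\iint\mathcal E(u)\lesssim M_1^2$. The curl of the first two components of $u$ is $c_y\,\partial_cq_c(x-\gamma)$. Hence (2.3) yields $\|u\|_{H^1}\lesssim M_1$. $\square$

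## 5. The modulation equations

The phase $\gamma$ does not decay. To remove it from the nonlinear terms, let
$$\tau f(t,x,y)=f(t,x+\gamma(t,y),y),\qquad \tilde w=\tau w,\qquad W=Z\Gamma+\tilde w,\qquad\mathcal N=W_t-\mathcal LW.$$
The shift costs derivatives. This does no harm, because we only integrate $\mathcal N$ against smooth functions. We have
$$\tau\partial_t=(\partial_t-\gamma_t\partial_x)\tau,\qquad\tau\partial_y=(\partial_y-\gamma_y\partial_x)\tau.\tag{5.1}$$
So Lemma 3 gives
$$\|D\tilde w\|_{H^1_\alpha}+\|\partial_tD\tilde w\|_{L^2_\alpha}\lesssim M\langle t\rangle^{-3/4}.\tag{5.2}$$
Denote the linearizations of $\mathcal R,\mathcal E,\mathcal F_2$ by primes. Then $\mathcal R'(Q)DW=(\nabla\mathcal N_1,B\mathcal N_2)$. Put
$$m_{\rm lin}=\int\mathcal E'(Q)DW\,dx,\qquad J_{\rm lin}=\int\mathcal F_2'(Q)DW\,dx.$$

Call $f(t,y)$ a *quadratic error* if
$$Pf=P\mathsf q(v)+f^\sharp,\qquad\|f^\sharp(t)\|_2\lesssim M_*\langle t\rangle^{-5/4},$$
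where $\mathsf q$ is a quadratic form on $\mathbb R^2$ that does not depend on the solution or on $t_*$. By (3.2), a quadratic error satisfies
$$\|Pf\|_2\lesssim M_*\langle t\rangle^{-3/4},\qquad\|\partial_yPf\|_2\lesssim M_*\langle t\rangle^{-5/4}.\tag{5.3}$$
Fourier multipliers on $Y$ with smooth symbol preserve this class, because such a symbol is a constant plus $O(\eta)$.

**Lemma 5.** *The functions $m-m_{\rm lin}$ and $J-J_{\rm lin}$ are quadratic errors. So is $T\mathcal N$, for each test operator $T$.*

*Proof.* **Step 1: Taylor expansion.** Let $\mathcal G$ be $\mathcal R$, $\mathcal E$ or $\mathcal F_2$. It is a differential polynomial with constant coefficients, of order at most three, with at most one time derivative in each term. Expand
$$\Theta=\tau\big[\mathcal G(S)+\mathcal G'(S)u^\flat\big]$$
using (1.3), (3.1) and (5.1), and substitute $\gamma_t=\tilde c+\chi_1$ and $c_t=\chi_2$. The undifferentiated $\gamma$ does not occur. Thus $\Theta$ is a polynomial in the variables
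$$\partial_y^jv,\qquad\partial_y^j\chi,\qquad\text{derivatives of }D\tilde w\text{ of order at most }3,$$
and it is affine in the last group. By (5.2), the variables of that group are $O(M\langle t\rangle^{-3/4})$ in $H^{-2}_\alpha$.

The coefficients are smooth functions $h(c,x)$. Together with their derivatives, they are:

* bounded in all cases;
* $O(e^{-\alpha'x_+})$ in the terms without $\tilde w$;
* $O(e^{-\alpha'|x|})$ if $\mathcal G\ne\mathcal R$, since then every term has a factor coming from $S$.

Expand each coefficient in $\tilde c=v_2$ to second order, with a cubic remainder.

To identify the terms of degree at most one, replace $(\Gamma,\tilde w)$ by $(s\Gamma,s\tilde w)$ and expand at $s=0$. This is an algebraic computation, so we may take $\tilde w$ smooth. We have
$$S+u^\flat=D(\Phi_\Gamma+w)=Q+sDW+O(s^2),\qquad u^\flat=O(s),\qquad\tau=1+s\gamma\partial_x+O(s^2).$$
Consequently
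$$\Theta=\mathcal G(Q)+\gamma\,\partial_x\mathcal G(Q)+\mathcal G'(Q)DW+\sum_{i,j}h_{ij}(x)v_iv_j+\Theta^\sharp,\tag{5.4}$$
where $\Theta^\sharp$ collects all other monomials of degree at least two.

Each monomial of $\Theta^\sharp$ contains a variable of the last group, or some $\partial_y^{j+1}v$, or some $\partial_y^j\chi$, or three factors $v_i$. It can therefore be written as $h(c,x)f_1f_2$, where:

* $f_1(t,y)$ is $O(M\langle t\rangle^{-1/2})$ in $W^{2,\infty}(\mathbb R)$;
* $f_2$ is either a variable of the last group, or a function of $(t,y)$ that is $O(M\langle t\rangle^{-3/4})$ in $L^2(\mathbb R)$.

By the first two properties of the coefficients, $\Theta^\sharp$ is $O(M^2\langle t\rangle^{-5/4})$ in $H^{-2}_\alpha$. If $\mathcal G\ne\mathcal R$, the third property shows that $\int\Theta^\sharp dx$ obeys the same bound in $H^{-2}(\mathbb R)$.

**Step 2: $\mathcal G=\mathcal R$.** The identity $\mathcal R(U)-\mathcal R(U^\circ)=0$ reads
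$$\mathcal R(S)+\mathcal R'(S)u^\flat=-\big(0,\ 2n(S,U^\circ)+n(u+U^\circ,u^\flat)\big).$$
Multiply the right side by $e^{\alpha x}=\rho\omega$. By (2.2), the norm of the product in $L^2+L^{4/3}$ is at most a constant times
$$\|U^\circ\|_\rho+\|u+U^\circ\|_\rho\|u^\flat\|_\omega\lesssim M_*\langle t\rangle^{-3/2}.$$
This bound survives the bounded shift $\tau$, and $L^2+L^{4/3}\subset H^{-2}$. Since $\mathcal R(Q)=0$, (5.4) becomes
$$(\nabla\mathcal N_1,B\mathcal N_2)=-\sum h_{ij}(x)v_iv_j+O(M_*\langle t\rangle^{-5/4})\quad\text{in }H^{-2}_\alpha.$$
The operators $\partial_x^{-1}$ and $B^{-1}$ are bounded on every $H^s_\alpha$. So $T\mathcal N$ is a test operator applied to $(\partial_x\mathcal N_1,B\mathcal N_2)$. A test operator sends $h_{ij}(x)v_iv_j$ to a smooth Fourier multiplier applied to $P(v_iv_j)$. Hence $T\mathcal N$ is a quadratic error.

**Step 3: $\mathcal G=\mathcal E$ or $\mathcal F_2$.** These are quadratic, apart from the term $\psi^2p$. Thus
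$$\mathcal G(U)-\mathcal G(u)=\mathcal G(S)+\mathcal G'(S)u^\flat+\mathcal G'(S)U^\circ+O(|S||u|^2).$$
Integrate in $x$. By Lemma 2, the third term gives $O(\epsilon\langle t\rangle^{-2})$ in $H^{-1}(\mathbb R)$. The fourth gives $O(\|u\|_\rho^2)=O(M^2\langle t\rangle^{-3/2})$ in $L^1(\mathbb R)$. The first two give $\int\Theta\,dx$, because $\tau$ preserves integrals in $x$.

Now use (5.4), together with $\int\partial_x\mathcal G(Q)\,dx=0$ and $\mathcal F_2(Q)=0$. Since $P$ maps $H^{-2}$ and $L^1$ boundedly to $L^2$, the claim follows. $\square$

Define
$$\mu=\beta_1^{-1}P(m-m_{\rm lin}),\qquad z_\pm=\Pi_\pm W+\mu,\qquad g_0=\beta_1^{-1}\int\mathcal E'(Q)D\Phi^{\rm in}\,dx.$$
By Cauchy–Schwarz and the weight in $y$, we have $\|g_0\|_1\lesssim\epsilon$.

**Proposition 6.** *There are quadratic errors $f_\pm=Pf_\pm$ such that*
$$\partial_tz_\pm=\Lambda_\pm z_\pm+\partial_yf_\pm+Pg,\qquad z_\pm(0)=Pg_0.\tag{5.5}$$
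*Moreover,*
$$\|z_\pm-\Pi_\pm Z\Gamma\|_2+\|\Pi_0W-\Pi_0Z\Gamma\|_2\lesssim M_*\langle t\rangle^{-3/4}.\tag{5.6}$$

*Proof.* Linearize (2.4) at $Q$ in the direction $DW$, and integrate in $x$. Since $\mathcal R(Q)=0$,
$$\partial_tm_{\rm lin}-\partial_yJ_{\rm lin}=\int\big(q\,\partial_x\mathcal N_1+aq'\Delta\mathcal N_1-c_0q\,B\mathcal N_2\big)dx.$$
The Fourier transform of the right side is $-\langle\hat{\mathcal N},\ \zeta^*(0)+\eta^2(aq',bc_0q)\rangle$. Comparing with the definition of $\Pi_\pm$, we find test operators $T_\pm$ such that
$$(\partial_t-\Lambda_\pm)\Pi_\pm W=\Pi_\pm\mathcal N=\beta_1^{-1}P(\partial_tm_{\rm lin}-\partial_yJ_{\rm lin})+\partial_yT_\pm\mathcal N.$$
Add $(\partial_t-\Lambda_\pm)\mu$ and use $m_t=J_y+\beta_1g$. This gives the equation in (5.5), with
$$f_\pm=T_\pm\mathcal N+\beta_1^{-1}P(J-J_{\rm lin})-\partial_y^{-1}\Lambda_\pm\mu.$$
These are quadratic errors by Lemma 5, because $\lambda(\pm\eta)/\eta$ is smooth. At $t=0$ we have $W=0$ and $m=\beta_1g_0$, which gives the initial value.

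Finally, $\Pi w=0$ implies $\Pi W-\Pi Z\Gamma=\Pi(\tau w-w)$. Also
$$\|\tau w-w\|_{L^2_\alpha}\lesssim\|\gamma\|_\infty\|w\|_X\lesssim M^2\langle t\rangle^{-3/4}.$$
Together with (5.3) for $\mu$, this proves (5.6). $\square$

## 6. Proof of items 1–4

Let $K_\pm(t)$ be the convolution kernel of $e^{t\Lambda_\pm}P$, and let $K_0=(2\lambda_1\partial_y)^{-1}(K_+-K_-)$. We compare them with
$$H_\pm(t,y)=\frac{e^{-(y\pm\lambda_1t)^2/(4\lambda_2t)}}{\sqrt{4\pi\lambda_2t}},\qquad H_0(t,y)=\frac1{2\lambda_1}\int_{-\infty}^y(H_+-H_-).$$
By (L1), the symbol of $K_\pm$ is $O(e^{-\lambda_2t\eta^2/2})$, and that of $K_\pm-H_\pm$ is $O(|\eta|e^{-\lambda_2t\eta^2/4})$. Plancherel's theorem and Fourier inversion give, for $t\ge1$,
$$\|\partial_y^j(K_\pm-H_\pm)\|_2\lesssim t^{-\frac34-\frac j2},\qquad\|K_\pm-H_\pm\|_\infty\lesssim t^{-1},\qquad\|K_0-H_0\|_\infty\lesssim t^{-\frac12}.\tag{6.1}$$
For all $t\ge0$ they give
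$$\begin{gathered}\|\partial_y^jK_\pm*f\|_2\lesssim\langle t\rangle^{-\frac j2}\|f\|_2,\qquad\|\partial_y^jK_\pm\|_2\lesssim\langle t\rangle^{-\frac14-\frac j2},\\ \|K_\pm\|_\infty\lesssim\langle t\rangle^{-\frac12},\qquad\|K_0\|_\infty\lesssim1.\end{gathered}\tag{6.2}$$
The last bound uses (6.1) and $|H_0|\le(2\lambda_1)^{-1}$ when $t\ge1$.

Write $K\star f=\int_0^tK(t-s)*f(s)\,ds$. From (5.5) and $z_+-z_-=2\lambda_1\partial_y\Pi_0W$ we obtain
$$z_\pm=K_\pm(t)*g_0+K_\pm\star g+\partial_yK_\pm\star f_\pm,\tag{6.3}$$
$$\Pi_0W=K_0(t)*g_0+K_0\star g+\frac1{2\lambda_1}\big(K_+\star f_+-K_-\star f_-\big).\tag{6.4}$$

Recall that $\|g_0\|_1\lesssim\epsilon$ and $\|g(s)\|_1\lesssim M^2\langle s\rangle^{-3/2}$. So the terms with $g_0$ and $g$ contribute $O(M_*\langle t\rangle^{-1/4-j/2})$ to $\|\partial_y^jz_\pm\|_2$ for $j=0,1$, and $O(M_*)$ to $\|\Pi_0W\|_\infty$. For the other terms, (5.3) and (6.2) give
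$$\begin{aligned}\|K_\pm\star f_\pm\|_\infty&\lesssim M_*\int_0^t\langle t-s\rangle^{-\frac14}\langle s\rangle^{-\frac34}ds\lesssim M_*,\\ \|\partial_yK_\pm\star f_\pm\|_2&\lesssim M_*\int_0^t\langle t-s\rangle^{-\frac12}\langle s\rangle^{-\frac34}ds\lesssim M_*\langle t\rangle^{-\frac14},\\ \|\partial_y^2K_\pm\star f_\pm\|_2&\lesssim M_*\int_0^{t/2}\langle t-s\rangle^{-1}\langle s\rangle^{-\frac34}ds+M_*\int_{t/2}^t\langle t-s\rangle^{-\frac12}\langle s\rangle^{-\frac54}ds\lesssim M_*\langle t\rangle^{-\frac34}.\end{aligned}$$

By (2.1) and the choice of $\eta_0$, the map $v\mapsto(\Pi_+Z\Gamma,\Pi_-Z\Gamma)$ is an invertible Fourier multiplier on $Y^2$. So (5.6) and (2.1) turn these estimates into
$$\langle t\rangle^{1/4}\|v\|_2+\langle t\rangle^{3/4}\|v_y\|_2+\|\gamma\|_\infty\lesssim M_*.$$
In particular $M_1\lesssim M_*$. Lemmas 3 and 4 then give
$$M\le C(\epsilon+M^2).$$
The quantity $M$ is continuous in $t_*$ and is $O(\epsilon)$ at $t_*=0$. For small $\epsilon$ it follows that $M\lesssim\epsilon$ for all $t_*<t_{\max}$, and hence that $t_{\max}=\infty$.

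This proves items 2 and 3 and the bound on $u=D\Phi-S$. The functions $\gamma$ and $c$ are $C^1$ because $\Gamma\in C^1([0,\infty);Y^2)$.

The field $D[\Phi_{c_0}(x-\gamma)]$ is (1.3) with $c$ replaced by $c_0$. It therefore differs from $S$ by $O(\|\tilde c\|_2)$ in $H^1$. This completes item 1. With Lemma 3 it also gives
$$\|D[\Phi-\Phi_{c_0}(x-\gamma)]\|_\rho\lesssim\epsilon\langle t\rangle^{-1/4}.$$
Applying $\tau$ and using (5.1), we get the first estimate of item 4. The second follows from $\Phi-\Phi_\Gamma=\Phi^\circ+w$ and Lemmas 2 and 3.

## 7. Proof of item 5 and of (1.4)

Call a sequence $(t_n,y_n)$ *admissible* if
$$t_n\to\infty,\qquad y_n/t_n\to\theta\in[-\infty,\infty]\setminus\{\lambda_1,-\lambda_1\}.$$
Put
$$\gamma_\infty=\frac1{2\lambda_1}\Big(\int g_0\,dy+\int_0^\infty\!\!\int g\,dy\,ds\Big).$$
By (4.1) and the definition of $g_0$, this number satisfies (1.4). By compactness of $[-\infty,\infty]$, it suffices to show that $\gamma(t_n,y_n)\to\gamma_\infty\mathbf 1_{|\theta|<\lambda_1}$ along every admissible sequence.

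Let $\ell$ be the supremum of $\limsup_nt_n^{1/2}|v(t_n,y_n)|$ over all admissible sequences. It is finite by (3.2). We shall show that $\ell=0$.

**Lemma 7.** *For $j=0,1$ and every admissible sequence,*
$$\limsup_n\,t_n^{j/2}\,\big|(\partial_y^jK_\pm\star f_\pm)(t_n,y_n)\big|\lesssim\epsilon\ell.$$

*Proof.* Write $f_\pm=P\mathsf q_\pm(v)+f_\pm^\sharp$. The part $f_\pm^\sharp$ contributes at most
$$C\epsilon\,t^{j/2}\int_0^t\langle t-s\rangle^{-\frac14-\frac j2}\langle s\rangle^{-\frac54}ds\lesssim\epsilon t^{-1/4}.$$
Since $K_\pm*P\mathsf q_\pm(v)=K_\pm*\mathsf q_\pm(v)$, the other part is at most $C\int_0^1I_n(\sigma)\,d\sigma$, where
$$I_n(\sigma)=t_n^{1+\frac j2}\int\big|\partial_y^jK_\pm((1-\sigma)t_n,y')\big|\,|v(\sigma t_n,y_n-y')|^2\,dy'.$$
By Cauchy–Schwarz, (3.2) and (6.2),
$$I_n(\sigma)\lesssim\epsilon^2(1-\sigma)^{-\frac14-\frac j2}\sigma^{-\frac34},$$
and the right side is integrable on $(0,1)$.

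Fix $\sigma\in(0,1)$, and let $\Omega_n$ be the interval $|y'\pm\lambda_1(1-\sigma)t_n|\le t_n^{3/4}$. By (6.1) and the formula for $H_\pm$, the kernel has $L^2$ norm $o(t_n^{-1/4-j/2})$ outside $\Omega_n$. So the complement of $\Omega_n$ contributes $o(1)$ to $I_n(\sigma)$.

For any choice of $y_n'\in\Omega_n$,
$$\frac{y_n-y_n'}{\sigma t_n}\to\frac{\theta\pm\lambda_1(1-\sigma)}\sigma.$$
Because $|\theta|\ne\lambda_1$, this limit lies in $\{\lambda_1,-\lambda_1\}$ for at most one $\sigma$. For every other $\sigma$ the sequence $(\sigma t_n,y_n-y_n')$ is admissible, and therefore
$$\sup_{y'\in\Omega_n}|v(\sigma t_n,y_n-y')|\le(\ell+o(1))(\sigma t_n)^{-1/2}.$$
Use this bound for one factor $v$, and Cauchy–Schwarz for the kernel and the other factor. We obtain, for almost every $\sigma$,
$$\limsup_nI_n(\sigma)\lesssim\epsilon\ell\,(1-\sigma)^{-\frac14-\frac j2}\sigma^{-\frac34}.$$
Fatou's lemma, with the integrable majorant above, completes the proof. $\square$

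It remains to treat the terms with $g_0$ and $g$. Along an admissible sequence, (6.1) gives, for each fixed $(s,y')$,
$$t_n^{1/2}K_\pm(t_n-s,y_n-y')\to0,\qquad K_0(t_n-s,y_n-y')\to\frac{\mathbf 1_{|\theta|<\lambda_1}}{2\lambda_1}.\tag{7.1}$$
The first expression is uniformly bounded for $s\le t_n/2$, and the second for $s\le t_n$. Also $g\in L^1(\mathbb R_+\times\mathbb R)$, and
$$t^{1/2}\int_{t/2}^t\|K_\pm(t-s)\|_\infty\|g(s)\|_1\,ds\lesssim t^{-1/2}.$$
By dominated convergence, the first two terms of (6.3) are therefore $o(t_n^{-1/2})$ at $(t_n,y_n)$.

By (2.1) and (5.6), $z_\pm=\tilde c\pm\lambda_1\gamma_y+O(t^{-3/4})$ uniformly in $y$. So Lemma 7 with $j=1$ gives $\ell\le C\epsilon\ell$. For small $\epsilon$ this forces $\ell=0$.

Lemma 7 with $j=0$ now shows that the last term of (6.4) tends to $0$ at $(t_n,y_n)$. By (7.1) and dominated convergence, the sum of its first two terms tends to $\gamma_\infty\mathbf 1_{|\theta|<\lambda_1}$. Finally, (2.1) and (5.6) give $\|\gamma-\Pi_0W\|_\infty\lesssim\epsilon\langle t\rangle^{-1/4}$. This proves item 5 and completes the proof of the theorem. $\blacksquare$
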